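\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Growth and cogrowth of subnormal subgroups\\ of free groups via coset graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short elementary proofs of Olshanskii's theorems on subnormal subgroups of free groups. They concern (1) normal subgroups inside normal closures of finite sets; (2) the convergence of the subnormal closures of one element; (3) the existence of the growth rate of a subgroup; (4) the sharp lower bound $(2m-1)^{2^{-\ell}}$ for this rate among nontrivial $\ell$-subnormal subgroups in rank $m$; and (5) the cogrowth of the subnormal closures of a generator. The common tool is the tree-like shape of the coset graph of a normal closure.
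\end{abstract}

{\bf Key words:} free group, subnormal subgroup, coset graph, growth, cogrowth.

\medskip

{\bf AMS Mathematical Subject Classification:} 20E05, 20E15, 20F69, 05C38.

\section{Introduction}

A subgroup $N$ of a group $G$ is {\it $\ell$-subnormal} if it ends a chain $G=H_0\triangleright H_1\triangleright\dots\triangleright H_\ell=N$. For $S\subset G$, we write $\la S\ra^G$ for the normal closure of $S$ in $G$. The {\it subnormal closures} of $S$ are obtained by iteration: $\la S\ra^G_0=G$, and $\la S\ra^G_{\ell+1}$ is the normal closure of $S$ in $\la S\ra^G_\ell$.

Olshanskii \cite{Ol} proved five theorems about these subgroups in a free group $F=F(X)$. The principal ones are Theorems \ref{growth} and \ref{cogrowth} below, on growth and cogrowth. We prove all five without using any result of \cite{Ol}. The first two hold in any rank; $|g|$ denotes length in the basis $X$.

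\begin{theorem}\label{core}
If $H$ has infinite index in $F$ and $S\subset H$ is finite, then the only normal subgroup of $F$ inside $\la S\ra^H$ is the trivial one.
\end{theorem}

In \cite{Ol} the subgroup $H$ is also assumed to be normal.

\begin{theorem}\label{single}
Let $g\in F$ and $\ell\ge1$. Every element of $\la g\ra^F_\ell\setminus\la g\ra$ has length at least $2^{\ell-|g|}$. Consequently $\bigcap_{\ell}\la g\ra^F_\ell=\la g\ra$.
\end{theorem}

In the remaining theorems $F$ has finite rank $m$, and $q=2m-1$. The {\it growth function} of a subgroup $H$ is $g_H(n)=\#\{h\in H\mid |h|\le n\}$.

\begin{theorem}\label{rate}
The limit $\alpha_H=\lim_{n\to\infty}g_H(n)^{1/n}$ exists for every $H\le F$.
\end{theorem}

For extensions to acylindrically hyperbolic groups, see \cite{Sch,DY}.

\begin{theorem}\label{growth}
Let $m\ge2$ and $\ell\ge1$.

(1) Every nontrivial $\ell$-subnormal subgroup $N$ of $F$ has $\alpha_N>q^{2^{-\ell}}$.

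(2) For each $\varepsilon>0$, some nontrivial $\ell$-subnormal subgroup $N$ of $F$ has $\alpha_N<q^{2^{-\ell}}+\varepsilon$.
\end{theorem}

The case $\ell=1$ goes back to Grigorchuk \cite{Gr}. Arzhantseva and Cashen \cite{AC} generalized its first part, and Jaerisch and Matsuzaki \cite{JM} gave a spectral proof of its second part. The spectral radius of the coset graph does not distinguish growth rates below $\sqrt q$, and for $\ell\ge2$ we know of no earlier proof of (2) besides the one in \cite{Ol}.

The {\it cogrowth function} of $H$ is $f_H(n)=\#\{Hg\mid |g|\le n\}$. For $m\ge2$ it is always $O(q^n)$, and the cogrowth is called {\it maximal} if $f_H(n)=\Theta(q^n)$.

\begin{theorem}\label{cogrowth}
Let $x\in X$ and $N=\la x\ra^F_\ell$.

(1) If $\ell\ge2$ and $m\ge3$, then $N$ has maximal cogrowth.

(2) The same is true if $\ell\ge3$ and $m\ge2$.

(3) For $\ell=m=2$, one has $f_N(n)=\Theta(3^n/\sqrt n)$.
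\end{theorem}

Section \ref{blocks} contains one lemma on coset graphs, in the language of Stallings \cite{St}. It replaces the verbal wreath products and the van Kampen diagrams of \cite{Ol}, and Theorem \ref{core} follows from it at once. In Section \ref{one} we combine it with a tower argument, a device due to Papakyriakopoulos \cite{Pa} (see also \cite{Ho}), to get Theorem \ref{single}. Section \ref{limit} is a condensed form of Olshanskii's own proof of Theorem \ref{rate}.

Theorem \ref{growth} is proved in Section \ref{sub}. From \cite{Ol} we keep the use of high powers of a generator and the idea of an inductive bound that covers non-closed paths. The count is different. We cut a path into ascents and descents relative to its endpoint. The descents are essentially forced, and the ascents make up at most half of the path. This replaces the enumeration of diagrams and the three-parameter induction of \cite{Ol}. We also prove Grigorchuk's strict inequality, which is quoted there, by a direct count.

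Sections \ref{max} and \ref{last} treat Theorem \ref{cogrowth}, using the same coset representatives as \cite{Ol}. One bounded harmonic function gives parts (1) and (2), and one quadratic equation gives part (3). Neither the amenability criterion nor any estimate for correlated random walks is needed.

\section{Coset graphs of normal closures}\label{blocks}

The {\it coset graph} $\Gamma_H$ of $H\le F$ has vertices $Hg$ and base vertex $o=H$. For each $a\in X^{\pm1}$ it has an edge from $Hg$ to $Hga$ labeled $a$, whose inverse is labeled $a^{-1}$. An edge $e$ goes from $e_-$ to $e_+$. A path is {\it reduced} if no edge in it is followed by its inverse, that is, if its label is a reduced word. Reading labels identifies $\pi_1(\Gamma_H,o)$ with $H$. If $K$ is a connected subgraph containing $o$, it identifies $\pi_1(K)=\pi_1(K,o)$ with a free factor of $H$. For $N\le H$, the projection $Ng\mapsto Hg$ is a label-preserving covering $\Gamma_N\to\Gamma_H$.

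\begin{lemma}\label{tree}
Let $K$ be a connected subgraph of $\Gamma_H$ containing $o$, let $S\subset\pi_1(K)$, and let $N=\la S\ra^H$. Call the components of the preimage of $K$ in $\Gamma_N$ \emph{blocks}. Contracting each block to a vertex turns $\Gamma_N$ into a tree.

In particular, a nonempty reduced path with no edge in any block is not closed and does not have both ends in the same block.
\end{lemma}

\proof The blocks are connected, so the contraction is surjective on fundamental groups. The group $\pi_1(\Gamma_N,o)=N$ is generated by the elements $hsh^{-1}$ with $h\in H$ and $s\in S$. The corresponding loop goes from $o$ to $Nh$, makes a closed circuit inside the block of $Nh$, and returns the way it came. It becomes null-homotopic after the contraction, so the contracted graph is simply connected. A reduced path with no edge in a block maps to a reduced path of the same length in this tree, which gives the last statement. \endproof

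{\bf Proof of Theorem \ref{core}.} Choose a finite connected subgraph $K\ni o$ of $\Gamma_H$ with $S\subset\pi_1(K)$, and put $N=\la S\ra^H$. Suppose that all $F$-conjugates of a nonempty reduced word $w$ lie in $N$. Each prefix of $w$ permutes the vertices of $\Gamma_H$, so only finitely many paths labeled $w$ meet $K$. Since $\Gamma_H$ has infinitely many vertices, the path labeled $w$ from some vertex $Hg$ misses $K$. Its lift at $Ng$ misses all blocks, and it is closed because $gwg^{-1}\in N$. This contradicts Lemma \ref{tree}. $\Box$

\section{Subnormal closures of one element}\label{one}

{\bf Proof of Theorem \ref{single}.} We may assume $g\ne1$. Put $H_\ell=\la g\ra^F_\ell$, and let $K_\ell$ be the subgraph of $\Gamma_{H_\ell}$ traced by the reduced loop $g$ at $o$. The projection maps $K_{\ell+1}$ onto $K_\ell$, and each $K_\ell$ has at most $|g|$ vertices. Hence for some $k<|g|$ the map $K_{k+1}\to K_k$ is bijective on vertices. It is then an isomorphism, since an edge is determined by its origin and label.

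Thus the free factor $A=\pi_1(K_k)$ of $H_k$ lies in $H_{k+1}=\la g\ra^{H_k}$. Applying a retraction $H_k\to A$, we get $A=\la g\ra^A$. So the abelianization of the free group $A$ is generated by $g$, and $A=\la g\ra$. As $g\in\pi_1(K_\ell)\le A$ for $\ell\ge k$, we have $\pi_1(K_\ell)=\la g\ra$ for all these $\ell$.

A {\it handle} in $\Gamma_{H_\ell}$ is a nonempty reduced path with both ends in $K_\ell$ and no edge in $K_\ell$. We claim that for $\ell\ge k$ all handles have length at least $2^{\ell-k}$. This is clear for $\ell=k$. For the inductive step, apply Lemma \ref{tree} to $H_\ell$, $K_\ell$ and $S=\{g\}$. Since $\pi_1(K_\ell)\le H_{\ell+1}$, the block through $o$ is a copy of $K_\ell$, so it is $K_{\ell+1}$. By the lemma, a handle in $\Gamma_{H_{\ell+1}}$ has edges in other blocks. Its part before the first such edge and its part after the last one are nonempty, and both project to handles in $\Gamma_{H_\ell}$. The claim follows.

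For $\ell\ge k$, the reduced loop of an element of $H_\ell\setminus\la g\ra$ is not contained in $K_\ell$. So it contains a handle and has length at least $2^{\ell-k}>2^{\ell-|g|}$. For $\ell<k$ the asserted bound is trivial. $\Box$

\section{The growth rate as a limit}\label{limit}

{\bf Proof of Theorem \ref{rate}.} If $H$ is cyclic, then $g_H$ is at most linear and the limit is $1$. Otherwise, take the free basis $B$ of $H$ given by a spanning tree of $\Gamma_H$. The $B$-length of $h\in H$ is the number of non-tree edges in its reduced loop, so it is at most $|h|$. Fix distinct $b,b'\in B$, and let $c=\max(|b|,|b'|)$.

Given $n$, choose a set $U$ of at least $g_H(n)/(n+1)$ elements of $H$ that have length at most $n$ and a common $B$-length. For $h_1,\dots,h_j\in U$, there are $z_i\in\{b^{\pm1},b'^{\pm1}\}$ such that $h_1z_1\cdots h_jz_j$ is reduced as a word in $B$. This word determines $h_1,\dots,h_j$, so $g_H(j(n+c))\ge(\#U)^j$. Since $g_H$ is nondecreasing,
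$$\liminf_{i\to\infty}g_H(i)^{1/i}\ge\left(\frac{g_H(n)}{n+1}\right)^{1/(n+c)}.$$
The upper limit of the right-hand side is $\limsup g_H(n)^{1/n}\le q$, so the limit exists. $\Box$

\section{Growth of subnormal subgroups}\label{sub}

Here $m\ge2$, and $x,y$ are distinct letters of $X$. As in \cite{AC}, the next lemma is proved by multiplying conjugates of one element. A second round of conjugation makes it easy to see that the words we count are distinct.

\begin{lemma}[Grigorchuk \cite{Gr}]\label{strict}
If $1\ne N\triangleleft F$, then $\alpha_N>\sqrt q$.
\end{lemma}

\proof For a letter $a$, an {\it $a$-word} is a reduced word that begins with $a$ and ends with $a^{-1}$. If $w$ is nonempty and cyclically reduced and $k\ge2$, then $w$ has at least $q^{k-2}$ conjugates $uwu^{-1}$ that are $a$-words of length $2k+|w|$. Indeed, start $u$ with $a$ and choose its next $k-2$ letters without cancellation. At most three of the $2m\ge4$ letters are then forbidden as the last letter of $u$.

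Fix a nonempty cyclically reduced $r\in N$ and an integer $L>q^{|r|+6}+2$, and let $2\le k\le L-1$. Multiply the $x$-words and the $y$-words of length $2k+|r|$ just obtained from $r$. This gives at least $q^{2k-4}$ cyclically reduced words of length $4k+2|r|$ in $N$. Conjugating these by words of length $2(L-k)$ gives, for any letter $a$, at least $q^{2L-6}$ $a$-words in $N$ of length $n=4L+2|r|$.

A reduced word has only one reduced factorization $uwu^{-1}$ with $w$ cyclically reduced. So all these words are distinct, also for different $k$. Hence $N$ contains $M$ $x$-words and $M$ $y$-words of length $n$, where
$$M=(L-2)q^{2L-6}>q^{2L+|r|}=q^{n/2}.$$
Alternating products of them are reduced. Thus $g_N(jn)\ge M^j$ for all $j$, and $\alpha_N\ge M^{1/n}>\sqrt q$. \endproof

For the upper bound, call a subgroup $H$ {\it $\beta$-bounded}, where $\beta\ge1$, if there is $C\ge1$ with the following property: for every $n$, at most $C\beta^n$ reduced paths of length $n$ join any two given vertices of $\Gamma_H$. Such a subgroup has $\alpha_H\le\beta$. The group $F$ is $q$-bounded.

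\begin{lemma}\label{half}
Let $\gamma>\beta\ge1$, and let $H$ be a $\beta^2$-bounded subgroup containing $x^b$ for some $b\ge1$. Then $N=\la x^d\ra^H$ is $\gamma$-bounded for every sufficiently large multiple $d$ of $2b$.
\end{lemma}

\proof Apply Lemma \ref{tree} to the cycle $K$ traced by $x^b$ at $o$, which has at most $b$ vertices. Each block consists of the vertices $Nhx^j$ for some $h\in H$, and of the $x$-edges between them. The equality $Nhx^j=Nh$ means that $x^j\in N$. This happens exactly when $d$ divides $j$, because $d$ divides the exponent sum of $x$ in every element of $N$. So the blocks are disjoint cycles of even length $d$, and they are the only cycles of $\Gamma_N$.

Fix vertices $u,v$ of $\Gamma_N$, and define the {\it height} of a vertex as its distance to $v$. Every path from a block to $v$ passes through the lowest vertex of that block. Call the opposite vertex of the block its {\it top}. Each edge changes the height by $\pm1$. Two descending edges leave each top, and exactly one leaves each other vertex except $v$.

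A path between the tops of two different blocks passes through the lowest vertex of one of them, so its length is at least $d/2$. A nonempty reduced closed path has length at least $d$. Hence a reduced path $p$ of length $n\ge1$ from $u$ to $v$ visits tops at most $2n/d+1$ times.

Cut $p$ at these visits. A reduced path can turn from ascending to descending only at a top. So each piece is a descent followed by an ascent, either of which may be empty. Thus $p$ is a product of $s\le s_0=4n/d+4$ nonempty monotone segments, none with a top in its interior. Since $p$ ends at height $0$, every ascending segment ends at a top, and the ascending segments have total length at most $n/2$.

Now fix the lengths and directions of the segments, and choose the segments in order.
\begin{itemize}
\item A descending segment is determined by its first edge. There are at most $2$ choices.
\item An ascending segment of length $j$ is determined by its projection to $\Gamma_H$. This is a reduced path from a known vertex to a vertex of $K$. There are at most $bC\beta^{2j}$ choices, where $C$ is the constant for $H$.
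\end{itemize}
Altogether there are at most $(2bC)^s\beta^n$ choices. The lengths and directions can be fixed in $2^s\binom{n-1}{s-1}$ ways. So for any $\delta\in(0,1)$, the number of paths $p$ is at most
$$\beta^n\sum_{1\le s\le s_0}\binom{n-1}{s-1}(4bC)^s\le\beta^n\left(\frac{4bC}{\delta}\right)^{s_0}\sum_{s\ge1}\binom{n-1}{s-1}\delta^s\le\left(\frac{4bC}{\delta}\right)^{4n/d+4}(1+\delta)^n\beta^n.$$
Choose $\delta$ with $(1+\delta)\beta<\gamma$. For all large $d$, the last expression is at most $(4bC/\delta)^4\gamma^n$, whatever $u$ and $v$ are. \endproof

{\bf Proof of Theorem \ref{growth}.} {\bf Part} (1). By Lemma \ref{strict} and induction, it suffices to show that $\alpha_N^2\ge\alpha_H$ whenever $1\ne N\triangleleft H\le F$. This is the standard count of conjugates, also used in \cite{Ol}. Fix $r\in N\setminus\{1\}$. Its centralizer is cyclic, so it has at most $4n+1$ elements of length at most $2n$. Therefore $h\mapsto hrh^{-1}$ is at most $(4n+1)$-to-one on elements of length at most $n$. It follows that $g_N(2n+|r|)\ge g_H(n)/(4n+1)$, as needed.

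\medskip

{\bf Part} (2). Choose numbers $\beta_0=q,\beta_1,\dots,\beta_\ell$ with $\beta_i>\sqrt{\beta_{i-1}}$ and $\beta_\ell<q^{2^{-\ell}}+\varepsilon$. Repeated use of Lemma \ref{half} gives a chain $F=H_0\triangleright H_1\triangleright\dots\triangleright H_\ell$ in which each $H_i$ is $\beta_i$-bounded and contains a positive power of $x$. Take $N=H_\ell$. $\Box$

\section{Maximal cogrowth; parts (1) and (2) of Theorem \ref{cogrowth}}\label{max}

From now on $H_\ell=\la x\ra^F_\ell$ and $y\in X\setminus\{x\}$. For $\ell\ge1$, apply Lemma \ref{tree} to the $x$-loop at the base vertex of $\Gamma_{H_{\ell-1}}$. The blocks are the $x$-loops at the vertices $H_\ell h$ with $h\in H_{\ell-1}$, and deleting these loops from $\Gamma_{H_\ell}$ leaves a tree $T_\ell$.

Call a reduced word {\it admissible} for $H_\ell$ if it has no prefix $hx^{\pm1}$ with $h\in H_{\ell-1}$. These words label the reduced paths from $o$ in $T_\ell$. Loops do not affect distances, so $f_{H_\ell}(n)$ is the number of admissible words of length at most $n$.

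To produce many admissible words, we count reduced paths in $\Gamma_{H_{\ell-1}}$ that never return to $o$. The argument is a direct version of the known link between the transience of simple and of non-backtracking random walks (see \cite{JuM}).

\medskip

{\bf Proof of Theorem \ref{cogrowth} (1) and (2).} Root the tree $T=T_{\ell-1}$ at $o$. Every vertex has a child, and of any two adjacent vertices at least one has two or more children. For $m\ge3$ this holds because all degrees in $T$ are at least $4$. For $m=2$ and $\ell\ge3$, the vertices $H_{\ell-1}h$ with $h\in H_{\ell-2}$ have degree $2$ and all others have degree $4$. No two vertices of the first kind are adjacent, because $y\notin H_{\ell-2}$.

Give weight $1$ to each edge of $T$ at $o$. At every other vertex, divide the weight of the edge from its parent equally among the edges to its children. Let $\psi(v)$ be the total weight of the path in $T$ from $o$ to $v$. Along this path the weights do not increase, and they are at least halved every two steps. So $0\le\psi\le4$. By construction, $\psi(o)=0$, and in the graph $\Gamma_{H_{\ell-1}}$, loops included,
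$$\sum_{e_-=v}\psi(e_+)=(q+1)\psi(v)\qquad(v\ne o).$$

For an edge $e$ of this graph, put $\varphi(e)=q\psi(e_+)-\psi(e_-)\le4q$. If $e_+=o$, then $\varphi(e)\le0$. If $e_+\ne o$, then summing over the $q$ edges $e'\ne e^{-1}$ that leave $e_+$ gives
\begin{equation}\label{harm}
\sum_{e'}\varphi(e')=q\bigl((q+1)\psi(e_+)-\psi(e_-)\bigr)-q\psi(e_+)=q\varphi(e).
\end{equation}

Let $W_n$ be the set of reduced paths of length $n$ that leave $o$ by the $y$-edge and never return to $o$. Let $\Phi_n$ be the sum of $\varphi$ over their last edges, so that $\Phi_1=q$. By (\ref{harm}), extending these paths by one edge in all reduced ways multiplies the sum by $q$. Discarding the extensions that end at $o$ does not decrease it. Hence $\Phi_n\ge q^n$, and $\#W_n\ge q^{n-1}/4$.

The label of a path in $W_n$ starts with $y$ and has no nonempty prefix in $H_{\ell-1}$, so it is admissible for $H_\ell$. Thus $f_{H_\ell}(n)\ge q^{n-1}/4$. $\Box$

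\section{Part (3) of Theorem \ref{cogrowth}}\label{last}

Let $F=F(x,y)$, and call the exponent sum of $y$ in a word its {\it level}. The subgroup $H_1$ consists of the words of level $0$. So a reduced word is admissible for $N=H_2$ exactly when no prefix of level $0$ is followed by $x^{\pm1}$. Let $a_n$ be the number of admissible words of length $n$.

\begin{lemma}\label{series}
The series $A(t)=\sum a_nt^n$ satisfies $A(t)\sim2\sqrt2\,(1-3t)^{-1/2}$ as $t\uparrow1/3$.
\end{lemma}

\proof Consider the reduced words that start with $y$. Call such a word {\it positive} if all its nonempty prefixes have positive level. Call it an {\it excursion} if it has level $0$ and all its nonempty proper prefixes have positive level. Let $P$ and $E$ be the generating series, by length, of the positive words and of the excursions. All series below converge for $0\le t<1/3$.

A reduced word starting with $y$ is either positive or consists of an excursion and an arbitrary reduced continuation. So $t/(1-3t)=P+E/(1-3t)$, that is,
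\begin{equation}\label{first}
(1-3t)P=t-E.
\end{equation}

In an admissible word, the letter following an initial excursion must be $y^{-1}$. So, up to interchanging $y$ and $y^{-1}$, a nonempty admissible word is a sequence of excursions on alternate sides of level $0$, except that its last piece may be a positive word. Hence
\begin{equation}\label{second}
A=1+\frac{2(E+P)}{1-E}.
\end{equation}

Finally, an excursion has the form $ywy^{-1}$, where $w$ is a nonempty sequence in which excursions alternate with nontrivial powers of $x$. These powers have the series $Q=2t/(1-t)$, so
$$E=t^2\,\frac{Q(1+E)+E(1+Q)}{1-QE}.$$
Clearing denominators gives $2tE^2-(1-t-t^2-3t^3)E+2t^3=0$, or
\begin{equation}\label{third}
2t(t-E)^2=(1+t)^2(1-3t)E.
\end{equation}

By (\ref{first}) we have $0\le E\le t$, so (\ref{third}) shows that $E\to1/3$ as $t\uparrow1/3$. Then (\ref{first}) and (\ref{third}) give
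$$(1-3t)P^2=\frac{(1+t)^2E}{2t}\to\frac89.$$
In particular $P\to\infty$, and (\ref{second}) gives $A\sim3P\sim2\sqrt2\,(1-3t)^{-1/2}$. \endproof

{\bf Proof of Theorem \ref{cogrowth} (3).} Prefixes of admissible words are admissible, and an admissible word has at most three admissible one-letter extensions. So the sequence $b_n=a_n/3^n$ is nonincreasing. By Lemma \ref{series}, there are $c,c'>0$ such that
$$c(1-z)^{-1/2}\le\sum_jb_jz^j\le c'(1-z)^{-1/2}\qquad(0\le z<1).$$
Let $n\ge2$. For $z=1-1/n$ we have $z^j\ge1/3$ whenever $j<n$, so
$$nb_n\le\sum_{j<n}b_j\le3c'\sqrt n.$$
Now fix $M\ge1$ with $c\sqrt M>3c'$, and take $z=1-1/(Mn)$. Then
$$c\sqrt{Mn}\le\sum_{j<n}b_j+\frac{b_n}{1-z}\le3c'\sqrt n+Mnb_n.$$
These two estimates show that $b_n=\Theta(1/\sqrt n)$. Therefore $f_N(n)=\sum_{j\le n}3^jb_j=\Theta(3^n/\sqrt n)$. $\Box$

\begin{rem}
The constant can also be found. By the Hardy--Littlewood--Karamata theorem \cite[XIII.5, Theorem 5]{Fe}, a nonnegative monotone sequence with $\sum b_nz^n\sim c(1-z)^{-1/2}$ as $z\uparrow1$ satisfies $b_n\sim c/\sqrt{\pi n}$. So Lemma \ref{series} gives $f_N(n)\sim3\sqrt2\cdot3^n/\sqrt{\pi n}$.
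\end{rem}

\end{document}
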